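\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Markov Chains with Asymptotically Zero Drift\\
are Asymptotically Birth-and-Death Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov chains on $\Z^+$ whose drift tends to zero at infinity.
The drift may vanish at any rate and may change sign, and neither the
distributions of the jumps nor their variances need converge.
Under uniform irreducibility, aperiodicity and a tail condition on the jumps,
we prove that every such chain is asymptotically equivalent to a
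birth-and-death process with the same invariant measure. The total variation
distance between the two laws at time $n$ tends to zero uniformly in the
initial state, and in the transient case the ratio of the Green functions
tends to one.

In particular, we obtain a local renewal theorem without asymptotic
homogeneity, and necessary and sufficient conditions for recurrence and
positive recurrence. The formulae are those for a diffusion, with
$2/\sigma^2(x)$ replaced by the invariant measure of the centred chain.
\end{abstract}

\section{Introduction}

Throughout, $X=\{X_n,n\ge0\}$ is a Markov chain on $\Z^+=\{0,1,\ldots\}$
with transition matrix $P$. We write $\xi(x)$ for its jump from the state
$x$, and put
$$
m_k(x):=\E\xi^k(x),\qquad H(x,y):=\sum_{n=0}^\infty\P_x\{X_n=y\}.
$$
The drift is called {\it asymptotically zero} if $m_1(x)\to0$ as $x\to\infty$.
Our aim is to describe, for a general chain of this kind, the renewal
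measure (Green function) $H$, the invariant measure, and the local
probabilities $\P_x\{X_n=y\}$.

For random walks, the local renewal theorem is due to Erd\H os, Feller and
Pollard~\cite{EFP} and to Blackwell~\cite{B}. Korshunov~\cite{K} extended it
to chains with positive limiting drift which are {\it asymptotically
homogeneous}, meaning that $\xi(x)$ converges in distribution.
The theory for vanishing drift goes back to Lamperti~\cite{L60,L63} and is
the subject of the monographs~\cite{DKWbook,MPW}. Much of it is guided by
two solvable models, nearest-neighbour chains and diffusions, whose
properties are carried over to other chains one regime at a time.

For the renewal measure this was done by Denisov, Korshunov and
Wachtel~\cite{DKW}. They assume that the second moments converge, and treat
a drift $\mu/x$, a critical drift with logarithmic corrections, and a regular
drift much larger than $1/x$. Their local theorem also requires asymptotic
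homogeneity, which they suggest may be indispensable. They work with
approximate martingales, regarding exact ones as out of reach outside the
solvable models.

Less is known about local probabilities. Rosenkrantz~\cite{R} and
Alexander~\cite{A} treat nearest-neighbour chains, and Konakov and
Mammen~\cite{KM} treat approximations of diffusions with smooth coefficients.
Recent papers deal with the oscillating walk~\cite{EPW} and with branching
processes with immigration~\cite{STW}; the latter discusses the case of
general Lamperti chains as an open problem.

When the jump distributions do not converge, the invariant measure enters
as a modulating factor. This is known for half-strips~\cite{GW} and for
balanced environments~\cite{DG,St}. The work closest to ours is that of
Dolgopyat and Goldsheid~\cite{DG19,DG21} on walks on a strip, which include
walks on $\Z$ with bounded jumps. In~\cite{DG21} they express Green functions
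in a fixed environment through a martingale and an invariant measure, and
prove a local limit theorem in the recurrent diffusive regime under
averaging conditions.

We show that the reduction to the nearest-neighbour case holds in general.
No regime is singled out and no scaling limit is assumed. The chain may be
transient or recurrent, and may alternate irregularly between diffusive
motion, nearly deterministic motion and trapping.

\subsection{Main results}

We always assume uniform irreducibility and aperiodicity: for some $N$ and
$\varepsilon_0>0$,
\begin{equation}\label{irr}
P^N(x,y)\ge\varepsilon_0\quad\mbox{whenever }|x-y|\le1.
\end{equation}
We also fix a positive non-increasing function $v$ such that
\begin{equation}\label{drift}
|m_1(x)|\le v(x)\to0,\qquad
\sup_x\Bigl(\frac1{v(x+1)}-\frac1{v(x)}\Bigr)<\infty.
\end{equation}
Such a function exists whenever $m_1(x)\to0$: if $|m_1|\le\bar v\downarrow0$
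and $\bar v>0$, take $1/v(x)=\min_{y\le x}(1/\bar v(y)+x-y)$.
Put $V(x,y):=\sum_{z=x\wedge y}^{x\vee y}v(z)$. Our tail condition of order
$p\ge2$ is
\begin{equation}\tag{T$_p$}
\sum_{k=1}^\infty k^{p-1}\sup_x
\E\bigl\{e^{aV(x,x+\xi(x))};\ |\xi(x)|\ge k\bigr\}<\infty
\quad\mbox{for every }a>0.
\end{equation}
It implies that the $|\xi(x)|$ have a stochastic majorant $\Xi$ with
$\E\Xi^p<\infty$. Each of the following is sufficient for it.
\begin{itemize}
\item $\sup_x\E e^{\lambda|\xi(x)|}<\infty$ for some $\lambda>0$.
Here $v$ is arbitrary, because $V(x,x+k)\le V(0,|k|)=o(|k|)$.
\item $v(x)=O(1/x)$ and $\Xi$ has all moments.
\item $\E\Xi^p<\infty$ and $|\xi(x)|$ is bounded by a function of order
$o(1/v(x))$. This is the setting of~\cite{DKW} after truncation.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume {\rm(T$_4$)}. There is a birth-and-death process $\{Y_t,t\ge0\}$ on
$\Z^+$, with rates bounded away from zero and infinity, such that
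$$
\sup_{x\ge0}\ \sum_{y=0}^\infty\bigl|\P_x\{X_n=y\}-\P_x\{Y_n=y\}\bigr|\to0
\quad\mbox{as }n\to\infty.
$$
The processes $X$ and $Y$ have the same invariant measure, and they are both
transient, both null recurrent or both positive recurrent. In the transient
case their Green functions satisfy $H(x,y)/H^Y(x,y)\to1$ as $y\to\infty$,
uniformly in $x$.
\end{theorem}

Thus, for a chain satisfying~\eqref{irr} with exponentially bounded jumps,
the only hypothesis is $m_1(x)\to0$. We use continuous time for $Y$ because
$m_2(x)$ may exceed one.

To identify the characteristics of $Y$, we remove the drift from $X$.
Fix an integer $J\ge1$ with $N\P\{\Xi>J\}\le\varepsilon_0/2$.
The {\it centred chain} on $\Z$ has transition probabilities
$$
P_0(x,\cdot):=\frac{P(x,\cdot)+|m_1(x)|\,\delta_{x-\operatorname{sgn}m_1(x)}}
{1+|m_1(x)|},\qquad x\ge1,
$$
and for $x\le0$ its jumps are uniform on $\{-J,\ldots,J\}$. All its jumps
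$\xi_0(x)$ have mean zero. Define
$$
K_0(x,z):=\E(x+\xi_0(x)-z)^+-(x-z)^+\ \ge0.
$$
By Proposition~\ref{prop:inv} below, the linear system
\begin{equation}\label{rho}
\sum_{x\in\Z}\rho(x)K_0(x,z)=1,\qquad z\in\Z,
\end{equation}
has exactly one bounded solution $\rho$. It is bounded away from zero and is
invariant for $P_0$. Both rates of $Y$ at $x$ will be asymptotic to
$1/\rho(x)$. Put
$$
R(x):=\sum_{y=1}^x\rho(y)m_1(y).
$$

\begin{theorem}\label{thm:renewal}
Assume {\rm(T$_2$)}. There is a positive function $s$ with the following
properties.

{\rm(i)} $X$ is recurrent if and only if $\sum s(x)=\infty$, and positive
recurrent if and only if $\sum1/s(x)<\infty$.

{\rm(ii)} $X$ has an invariant measure $\pi$, unique up to a factor, and for
a suitable choice of this factor $\pi(y)\sim\rho(y)/s(y)$.

{\rm(iii)} If $X$ is transient then, uniformly in $x$,
$$
H(x,y)\sim\frac{\rho(y)}{s(y)}\sum_{z\ge x\vee y}s(z)
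\quad\mbox{as }y\to\infty.
$$

{\rm(iv)} $\log(s(x)/s(y))=R(y)-R(x)+o(1+V(x,y))$ as $x\to\infty$,
uniformly in $y\ge x$.
\end{theorem}

In general $s$ is obtained from a convergent iteration. The next theorem
gives it in closed form; it covers any drift of order $O(x^{-\alpha})$,
$\alpha>1/2$.

\begin{theorem}\label{thm:explicit}
Assume {\rm(T$_3$)} and $\sum v^2(x)<\infty$. Then Theorem~\ref{thm:renewal}
holds with $s=e^{-R}$. In particular, $X$ is recurrent if and only if
$\sum e^{-R(x)}=\infty$, and positive recurrent if and only if
$\sum e^{R(x)}<\infty$.
\end{theorem}

We now specialise to regular drifts.

\begin{corollary}\label{cor:regular}
Let $2m_1(x)/m_2(x)\sim r(x)$, where $r(x)\downarrow0$ and
$1/r(x+1)-1/r(x)\to\gamma\in[0,1)$. Assume {\rm(T$_2$)} with $v$ a multiple
of $r$. Then, for every $x$,
$$
H(x,y)\sim\frac{\rho(y)}{(1-\gamma)r(y)}\quad\mbox{as }y\to\infty.
$$
The same asymptotics hold for every irreducible chain on $\Z^+$ whose
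transition matrix $P'$ satisfies $\sum_{y,z}|P'(y,z)-P(y,z)|/r(y)<\infty$.
\end{corollary}

\begin{corollary}\label{cor:rho}
Assume {\rm(T$_2$)}. If $\rho^*$ is bounded and
$\sum_x\rho^*(x)K_0(x,z)\to1$ as $z\to\infty$, then $\rho(z)-\rho^*(z)\to0$.
The function $\rho$ has a limit at $+\infty$ if and only if
$\sum_xK_0(x,z)$ has one. If $\xi(x)\Rightarrow\xi$ then
$\rho(x)\to2/\E\xi^2$.
\end{corollary}

If $\xi(x)\Rightarrow\xi$, $\E\xi^2=b$ and $m_1(x)\sim\mu/x$ with $2\mu>b$,
we recover the formula $H(x,y)\sim2y/(2\mu-b)$ of~\cite{DKW}. For $\gamma=0$
we recover their formula $H(x,y)\sim1/m_1(y)$. The two corollaries show that
$r(y)H(x,y)$ converges exactly when the column sums of $K_0$ do.

Without homogeneity, the first two moments do not even determine the type of
the chain. Effects of this kind are known for half-strips~\cite{GW}.

\begin{example}\label{ex}
Let $F_1$ put mass $1/2$ at each of $\pm1$. Let $F_2$ put mass $3/8$ at $0$,
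$1/4$ at each of $\pm1$ and $1/16$ at each of $\pm2$. At each $x\ge5$ choose
one of these laws and move mass $(-1)^x/x$ from $-1$ to $1$. At $x<5$ use
fixed lazy nearest-neighbour jumps. Then $m_1(x)=2(-1)^x/x$ and $m_2(x)=1$
for $x\ge5$. The chain is transient if $F_2$ is chosen exactly at the even
sites, positive recurrent if it is chosen exactly at the odd sites, and null
recurrent if it is chosen everywhere.
\end{example}

Unlike~\cite{DKW}, we consider only integer-valued chains. Also,
Theorem~\ref{thm:main} is a local theorem in total variation, and says
nothing about the relative error in small probabilities.

\subsection{Birth-and-death processes}\label{sec:bd}

Write $\nabla f(x)=f(x+1)-f(x)$ and $\Delta f(x)=\nabla f(x)-\nabla f(x-1)$.
A birth-and-death process with invariant measure $\pi$ has a generator of the
form
\begin{equation}\label{gen}
Af(x)=\frac1{\pi(x)}\Bigl(\frac{\nabla f(x)}{\widehat s(x)}
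-\frac{\nabla f(x-1)}{\widehat s(x-1)}\Bigr),
\end{equation}
where $\widehat s>0$ and the second term is absent at $x=0$. The process is
recurrent if and only if $\sum\widehat s(x)=\infty$, and otherwise
\begin{equation}\label{greenY}
H^Y(x,y)=\int_0^\infty\P_x\{Y_t=y\}dt=\pi(y)\sum_{z\ge x\vee y}\widehat s(z).
\end{equation}
Its transition probabilities are given by the Karlin--McGregor
formula~\cite{KMcG}.

These formulae exist because $A$ is a second difference. Our starting point
is the factorisation $P_0-I=K_0\Delta$, in which $K_0$ turns out to be
invertible, with an inverse that decays summably off the diagonal
(Section~\ref{sec:centred}). Here a non-commutative version of Wiener's lemma
plays the part that the classical one plays in~\cite{EFP}. Perturbing this
factorisation gives an exact scale function (Section~\ref{sec:scale}) and an
exact equation for $H$ (Section~\ref{sec:renewal}).

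For Theorem~\ref{thm:main} it is not enough to match rates asymptotically,
since the error in the clock would then only be $o(n)$. We construct $Y$ so
that this error is $O(\sqrt n)$ (Section~\ref{sec:Y}). We then show that
vanishing drift makes the law of $X_n$ insensitive to time shifts of that
order (Section~\ref{sec:time}).

Matrices act on functions, written on their right, and on measures, written
on their left. We put $L=P-I$ and $L_0=P_0-I$. We write $\|f\|=\sup|f|$,
$\|\nu\|_1=\sum|\nu(x)|$ and $\|M\|=\sup_x\sum_y|M(x,y)|$.
Positive constants $c$ and $C$ may change from line to line, and
$\tau_y:=\min\{n\ge0:X_n=y\}$.

\section{Preliminary results for the centred chain}\label{sec:centred}

The centred chain satisfies~\eqref{irr} on $\Z$, with a smaller constant.
Indeed, paths with a jump longer than $J$ contribute at most
$\varepsilon_0/2$ to~\eqref{irr}, and $P_0(x,y)\ge cP(x,y)$ for $x\ge0$,
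$|y-x|\le J$. Its jumps are majorised by $\Xi\vee J$.

In this section only, $X$ denotes any chain on $\Z$ with zero drift which
satisfies~\eqref{irr} and has a square integrable majorant $\Xi$.
All estimates depend only on $N$, $\varepsilon_0$ and $\Xi$.
Note that $\P\{\xi(x)\ne0\}\ge\varepsilon_0/N$.

\begin{lemma}\label{l:hit}
Let $\ell\ge1$ be an integer.

{\rm(i)} Let $\sigma$ be the exit time from an interval of length $\ell$
containing $X_0$, and let $W=\max_{k<\sigma}|X_{k+1}-X_k|$. Then
$\E\sigma\le C\ell^2$ and $\E W^2=o(\ell^2)$.

{\rm(ii)} $\P_x\{|X_k-y|\ge\ell\mbox{ for some }k<\tau_y\}
\le(|x-y|^{1/2}+C)/\ell^{1/2}$.

{\rm(iii)} For some integers $C_1$, $C_2$ and some $c>0$,
$$
\P_x\{\tau_{x+\ell}\le C_1\ell^2\}\ge1/2,\qquad
\P_x\{2C_1\ell^2<\tau_{x+\ell}\le C_2\ell^2\}\ge c.
$$
\end{lemma}

\begin{proof}
(i) Let $W_n$ be the largest jump up to time $\sigma\wedge n$. For all $t$,
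\begin{gather*}
c\,\E(\sigma\wedge n)\le\E(X_{\sigma\wedge n}-X_0)^2\le2\ell^2+2\E W_n^2,\\
\E W_n^2\le t^2+\E(\sigma\wedge n)\,\E\{\Xi^2;\Xi>t\}.
\end{gather*}
A large fixed $t$ gives the first bound, and then $t=\sqrt\ell$ gives the
second.

(ii) Let $\psi(x)=|x-y|^{1/2}$. The inequality
$$
|1+u|^{1/2}\le1+u/2-cu^2\I\{|u|\le1\}+Cu^2\I\{|u|>1\}
$$
shows that $L\psi(x)\le C\I\{|x-y|\le C\}$. By~\eqref{irr}, the mean time
spent within distance $C$ of $y$ before $\tau_y$ is bounded. So
$\E_x\psi(X_\tau)\le\psi(x)+C$ for all bounded stopping times
$\tau\le\tau_y$, which gives (ii).

(iii) By (i) and (ii),
$\P_x\{\tau_{x+\ell}>t\}\le Ck^{-1/2}+Ck^2\ell^2/t$ for all $k\ge2$.
Hence $\tau_{x+\ell}/\ell^2$ is tight. On the other hand, let
$\tau\le\tau_{x+\ell}$ be the first passage time to $[x+\ell,\infty)$. Then
$$
\ell\le\E_x\{x+\ell-X_t;\tau>t\}\le\bigl((\ell^2+Ct)\P_x\{\tau>t\}\bigr)^{1/2}.
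$$
Choose $C_1$ by tightness, apply this with $t=2C_1\ell^2$, and then choose
$C_2$ by tightness.
\end{proof}

Let $\mathcal W$ be the algebra of matrices $M$ on $\Z\times\Z$ with
$\sum_k\sup_x|M(x,x+k)|<\infty$. We use the following theorem of
Baskakov~\cite{Ba} and Kurbatov~\cite{Ku}; see also~\cite[Section~2.5]{RRS}.
{\it If $M\in\mathcal W$ is invertible as an operator on $\ell^\infty(\Z)$,
then $M^{-1}\in\mathcal W$.}
For $M\in\mathcal W$ and bounded $g$, dominated convergence gives
\begin{equation}\label{vanish}
g(x)\to0\ \mbox{ as }x\to+\infty\quad\Longrightarrow\quad
gM(z)\to0\ \mbox{ as }z\to+\infty.
\end{equation}
This holds uniformly over any family of $g$ for which the hypotheses are
uniform.

\begin{proposition}\label{prop:inv}
The matrix $K_0$ is invertible in $\mathcal W$. The measure $\rho=1K_0^{-1}$
is the only bounded solution of~\eqref{rho}. It is invariant for $P_0$, and
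$\inf\rho>0$.
\end{proposition}

\begin{proof}
Let $X$ be the centred chain. Since $K_0(x,x+k)\le\E(\Xi-|k|)^+$, we have
$K_0\in\mathcal W$. Taking expectations in
$$
f(y)=f(x)+(y-x)\nabla f(x-1)+\sum_{z\ge x}(y-z)^+\Delta f(z)
+\sum_{z<x}(z-y)^+\Delta f(z)
$$
gives $L_0f=K_0\Delta f$ whenever the right-hand side converges absolutely.
In particular, $\sum_zK_0(x,z)=\E\xi_0^2(x)/2$. We claim that
\begin{equation}\label{apriori}
\|\Delta f\|\le C\|L_0f\|\quad\mbox{whenever }\|\Delta f\|<\infty.
\end{equation}

Let $f_y$ be $f$ minus the affine function which agrees with $f$ at
$y\pm\ell$, and put
$$
E:=\sup_y\max_{|x-y|\le\ell}|f_y(x)|\le\ell^2\|\Delta f\|<\infty.
$$
The second differences of $f$ with step $\ell$ are at most $2E$ in absolute
value. Hence $|f_y(x)|\le CE(1+|x-y|/\ell)^2$ for $x\in y+\ell\Z$. By the
definition of $E$, this extends to all $x$.

Start the chain in $[y-\ell,y+\ell]$. Let $\tau$ be the first time it either
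hits $\{y\pm\ell\}$ or leaves $[y-2\ell,y+2\ell]$, and let $B$ be the event
that the latter happens first. On leaving $(y-\ell,y+\ell)$, the chain is
within distance $W$ of $\{y\pm\ell\}$. So Lemma~\ref{l:hit}(i),(ii) gives
$\P(B)\to0$ and $\E\{(3+W/\ell)^2;B\}\to0$ as $\ell\to\infty$. The identity
$$
f_y(x)=\E_x\{f_y(X_\tau);B\}-\E_x\sum_{k<\tau}L_0f(X_k)
$$
now yields $E\le E/2+C\ell^2\|L_0f\|$ for a large fixed $\ell$.
As $\|\Delta f\|\le4E$, this proves~\eqref{apriori}.

Let $P_*$ be the walk with jumps uniform on $\{-1,0,1\}$. The
estimate~\eqref{apriori} holds, with one constant, for all the chains
$(1-t)P_0+tP_*$, $0\le t\le1$. So the operators $(1-t)K_0+tI/3$ are uniformly
bounded below on $\ell^\infty$. The one with $t=1$ is invertible, hence all
of them are, by the method of continuity. Therefore $K_0^{-1}\in\mathcal W$.
This gives existence and uniqueness of $\rho$, and $\rho L_0=1\Delta=0$.

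The martingale $X_n$ does not converge, so $c_n:=\E_0X_n^+\to\infty$.
For $\nu_n:=c_n^{-1}\sum_{k<n}P_0^k(0,\cdot)$ we have
$$
\nu_nK_0(z)=c_n^{-1}\bigl(\E_0(X_n-z)^+-(-z)^+\bigr)\in[(1-|z|/c_n)^+,1].
$$
Thus $\nu_n=(\nu_nK_0)K_0^{-1}\to\rho$ pointwise, and $\rho\ge0$.
By~\eqref{rho}, every $z$ is within a bounded distance of a point where
$\rho\ge c$. Invariance and~\eqref{irr} then give $\inf\rho>0$.
\end{proof}

\section{Construction of the scale function}\label{sec:scale}

We return to the original chain and assume (T$_p$) for some $p\ge2$.
Call a positive function $g$ on $\Z^+$ {\it slow}, with constant $a$, if
$|\log(g(x+1)/g(x))|\le av(x)$ for all $x$. Then
$$
g(y)/g(x)\le e^{aV(x,y)},\qquad |g(y)/g(x)-1|\le aV(x,y)e^{aV(x,y)}.
$$
Products and reciprocals of slow functions are slow, and $v$ is slow
by~\eqref{drift}. Call a matrix $M$ on $\Z^+\times\Z^+$ {\it localised} if,
for every $a$,
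$$
\sum_k(1+|k|)^{p-2}\kappa_a(k)<\infty,\quad\mbox{where }\
\kappa_a(k):=\sup_x|M(x,x+k)|e^{aV(x,x+k)}.
$$
For $x\ge1$ and $k\ne0$, only jumps beyond $x+k$ contribute to $K_0(x,x+k)$,
so
\begin{equation}\label{loc}
K_0(x,x+k)e^{aV(x,x+k)}\le\E\bigl[(|\xi(x)|-|k|)^+e^{aV(x,x+\xi(x))}\bigr].
\end{equation}
By (T$_p$), the restriction of $K_0$ to $\Z^+$ is localised. Note also that
$K_0(x,z)=0$ for $z\le0<x$. By dominated convergence,
$$
\theta_a(x):=v(x)+\sum_{z\ge0}K_0(x,z)V(x,z)e^{aV(x,z)}\to0
\quad\mbox{as }x\to\infty.
$$
If $p\ge3$ then $\theta_a=O(v)$, because
$V(x,z)\le(1+|z-x|)v(x)e^{CV(x,z)}$.

\begin{lemma}\label{l:scale}
There are a slow function $s$ and a level $x_0$ such that
$S(x):=\sum_{y<x}s(y)$ satisfies $LS(x)=0$ for all $x>x_0$.
The function $\beta(x):=s(x-1)/s(x)-1$ satisfies
$K_0\beta(x)=m_1(x)+O(v(x)\theta_a(x))$ for some $a$.
\end{lemma}

\begin{proof}
Put $a_0=2\|K_0^{-1}\|$ and $v_0(x)=v(x\vee x_0)$, where $a_0v(x_0)\le1/2$.
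For $\omega\in\ell^\infty(\Z)$ with $\|\omega\|\le a_0$, define
$$
\beta=v_0\omega,\qquad s(x)=\prod_{z=1}^x(1+\beta(z))^{-1},\qquad g=v_0s.
$$
The functions $s$ and $g$ are slow, with a constant independent of $x_0$ and
$\omega$. Since $\Delta S=-\beta s$, the definition of $P_0$ gives, for
$x\ge1$,
\begin{equation}\label{LS}
\frac{LS(x)}{s(x)}=-(1+|m_1(x)|)\sum_zK_0(x,z)\beta(z)\frac{s(z)}{s(x)}
+m_1(x)+m_1^+(x)\beta(x).
\end{equation}
For $x>x_0$, the equation $LS(x)=0$ therefore reads
$K_0\omega(x)=m_1(x)/v(x)+E_\omega(x)$, where
$$
E_\omega(x)=\sum_zK_0(x,z)\omega(z)\Bigl(1-\frac{g(z)}{g(x)}\Bigr)
+\frac{m_1^+(x)\beta(x)-m_1(x)|m_1(x)|}{v(x)(1+|m_1(x)|)}.
$$
Replacing $\omega$ by $\omega'$ changes $\log(g(z)/g(x))$ by at most
$2V(x,z)\|\omega-\omega'\|$. Hence, with $a$ and $C$ independent of $x_0$,
$$
|E_\omega(x)|\le C\theta_a(x),\qquad
|E_\omega(x)-E_{\omega'}(x)|\le C\theta_a(x)\|\omega-\omega'\|.
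$$
For large $x_0$, the map
$\omega\mapsto K_0^{-1}\bigl(\I_{(x_0,\infty)}(m_1/v+E_\omega)\bigr)$ is thus
a contraction of the ball $\|\omega\|\le a_0$ into itself. Its fixed point
gives $s$. The last assertion follows on replacing $s(z)/s(x)$ by $1$
in~\eqref{LS}.
\end{proof}

From now on $s$, $S$ and $x_0$ are as in this lemma. Put
$$
f_z:=(S-S(z))^+,\qquad K(x,z):=\frac{Lf_z(x)}{s(z)},\qquad
Df(x):=\nabla f(x)-\frac{s(x)}{s(x-1)}\nabla f(x-1),
$$
with $Df(0):=\nabla f(0)$.

\begin{lemma}\label{l:K}
The matrix $K$ is localised. It satisfies $K(x,z)\ge0$ for $x\vee z>x_0$ and
$K(z,z)\ge c$ for $z>x_0$, and
\begin{equation}\label{KK0}
\sum_z|K(x,z)-K_0(x,z)|\to0\quad\mbox{as }x\to\infty.
\end{equation}
If $Df$ is bounded then $Lf=KDf$.
\end{lemma}

\begin{proof}
For $z\ge x$ we have $s(z)K(x,z)=\E_x(S(X_1)-S(z))^+$. For $z\le x$ and
$x>x_0$ we have $s(z)K(x,z)=\E_x(S(z)-S(X_1))^+$, because $LS(x)=0$.
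These formulae cover all but finitely many entries, and give the stated
positivity. They also give $2s(z)K(z,z)=\E_z|S(X_1)-S(z)|\ge cs(z)$ for
$z>x_0$.

As $|S(y)-S(z)|\le s(z)|y-z|e^{CV(y,z)}$, the bound~\eqref{loc} holds for
these entries of $K$ with $a+C$ on the right. So $K$ is localised.
Since $s(x+k)/s(x)\to1$ for each $k$, dominated convergence
gives~\eqref{KK0}. Finally, apply $L$ to the identity
$f=f(0)+\sum_zf_z\,Df(z)/s(z)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:renewal} and \ref{thm:explicit}}
\label{sec:renewal}

\begin{lemma}\label{l:invert}
Let $g$ be slow with constant $a$. Let $\mu\ge0$ satisfy $\mu K=g$, and let
$\mu\le ag$ on $[0,x_0]$. Then $\mu\le Cg$, and $\mu(y)/g(y)-\rho(y)\to0$ as
$y\to\infty$. For fixed $a$, both statements are uniform in $\mu$ and $g$.
\end{lemma}

\begin{proof}
For $z>x_0$ we have $\mu(z)K(z,z)\le g(z)$. So $h:=\mu/g$, extended by zero
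to $\Z$, is bounded. For $z\ge0$,
$$
hK_0(z)-1=\sum_{y\ge0}h(y)\Bigl(K_0(y,z)-K(y,z)\frac{g(y)}{g(z)}\Bigr).
$$
The terms are dominated by a summable function of $z-y$, and each tends to
zero as $z\to\infty$ with $z-y$ fixed. Apply~\eqref{vanish} to
$h-\rho=(hK_0-1)K_0^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:renewal}]
The process $S(X_n)$ is a non-negative martingale until $X$ enters $[0,x_0]$.
If $S(\infty)=\infty$, this implies recurrence. Otherwise put
$U:=S(\infty)-S$. The probability of entering $[0,x_0]$ from $x$ is at most
$U(x)/U(x_0)$, so $X$ is transient and $H(x,z)\le CU(x)$ for $z\le x_0$.

In the transient case $f_z$ is bounded and $f_z(X_n)\to U(z)$ a.s. Let
$n\to\infty$ in $\E_xf_z(X_n)-f_z(x)=\sum_{k<n}P^kLf_z(x)$. Since $Lf_z\ge0$
outside a finite set, we obtain the exact equation
\begin{equation}\label{HK}
\sum_yH(x,y)K(y,z)=\frac{U(x\vee z)}{s(z)}.
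\end{equation}
We have $U(z+1)\ge s(z)\sum_{k\ge1}e^{-Ckv(z)}\ge cs(z)/v(z)$, so $U$ is slow.
Hence the right-hand side of~\eqref{HK} is slow in $z$, uniformly in $x$.
Lemma~\ref{l:invert} gives (iii), together with the bound
\begin{equation}\label{Hup}
H(x,y)\le CU(x\vee y)/s(y).
\end{equation}

A recurrent chain has an invariant measure. In the transient case, let $\pi$
be a pointwise limit of $H(x,\cdot)/U(x)$ along a sequence $x\to\infty$.
By~\eqref{HK}, \eqref{Hup} and dominated convergence,
\begin{equation}\label{piK}
\pi K=1/s.
\end{equation}
Then $\pi Lf=\sum_zDf(z)/s(z)=0$ for finitely supported $f$, so $\pi$ is
invariant.

Conversely, let $\pi$ be any non-zero invariant measure. The functions $LS$
and $f_z-S+S(z)$ are finitely supported, so $\pi Lf_z=\pi LS$ for all $z$.
This constant is positive, as one sees by taking $z>x_0$. We can therefore
normalise $\pi$ so that~\eqref{piK} holds, and we do so from now on.
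Lemma~\ref{l:invert} gives $\pi\sim\rho/s$. The ratio of two such measures
tends to one and is harmonic for the irreducible time-reversed chain, so it
equals one by the maximum principle. This proves (ii) and completes (i).

For (iv), let $|g|\le Cv$ on $\Z^+$ and $y\ge x>J$. By~\eqref{rho}, the sum
on the left of~\eqref{sum} below consists of terms $\pm\rho(z)K_0(z,z')g(z')$
in which exactly one of $z$, $z'$ lies in $(x,y]$. Grouping them by
$k=z'-z$, with $\kappa_a$ associated with $K_0$, we get
\begin{equation}\label{sum}
\Bigl|\sum_{x<z\le y}\bigl(\rho(z)K_0g(z)-g(z)\bigr)\Bigr|
\le C\sum_k\kappa_a(k)\min\{V(x,y),|k|v(x)\}.
\end{equation}
The right-hand side is $o(1+V(x,y))$. Take $g=\beta$, and use
Lemma~\ref{l:scale} and
$\log(s(x)/s(y))=\sum_{x<z\le y}(\beta(z)+O(v^2(z)))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Under (T$_3$) we have $\theta_a=O(v)$, and the right-hand side of~\eqref{sum}
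is $O(v(x))$. So the error in (iv) is $O(v(x)+\sum_{z>x}v^2(z))$, and
$R(x)+\log s(x)$ has a finite limit.
\end{proof}

\section{Construction of the birth-and-death process}\label{sec:Y}

In this section we assume (T$_4$). The function $s\pi$ is bounded away from
zero and infinity. We shall compare $X$ with $Y$ by means of two correctors,
as in homogenisation theory: a bounded shift $\eta$ in space and a shift
$\chi$ in time.

Let $\eta$ be bounded with $\eta(0)=0$, and suppose that
$\widehat s:=s+\nabla(\eta s)$ lies between $s/2$ and $2s$. Let $A$ be the
generator~\eqref{gen}, and put
$$
\Gamma f:=f-\eta s\,\nabla f/\widehat s,\qquad e:=\eta s\pi.
$$
A direct calculation gives
\begin{equation}\label{gradGamma}
\nabla\Gamma f(x)=s(x)\nabla f(x)/\widehat s(x)-e(x+1)Af(x+1).
\end{equation}
It follows that $D\Gamma=BA$, where
$$
Bg(x):=s(x)\pi(x)g(x)+\frac{s(x)}{s(x-1)}e(x)g(x)-e(x+1)g(x+1)
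$$
and the middle term is zero at $x=0$. The matrix $\widehat K:=KB$ is
localised. By Lemma~\ref{l:K} and~\eqref{piK},
\begin{equation}\label{inter}
L\Gamma f=\widehat KAf\ \mbox{ if }\|Af\|<\infty,\qquad
\pi\widehat K=(1/s)B=\pi.
\end{equation}

\begin{lemma}\label{l:clock}
One can choose $\eta$ as above so that $\widehat s\sim s$ and
\begin{equation}\label{clock}
\widehat K1=1+L\chi
\end{equation}
for a function $\chi$ with $\|\nabla\chi\|<\infty$ and $|\chi|\le C/v$.
\end{lemma}

\begin{proof}
Replace all rows of $K_0$ above a high level by the corresponding rows of
$K$. By~\eqref{KK0}, the resulting matrix is invertible on $\ell^\infty$.
So there is a bounded $g$ on $\Z^+$ for which $\varphi:=Kg-1$ is finitely
supported. The column $K(\cdot,0)=LS/s(0)$ is finitely supported and has
non-zero $\pi$-integral. By changing $g(0)$, we may thus assume that
$\sum\pi(x)\varphi(x)=0$.

Then $\varphi=L\psi$ for a bounded $\psi$. Indeed, take $\psi=-H\varphi$ in
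the transient case, and $\psi(x)=-\E_x\sum_{k<\tau_0}\varphi(X_k)$ in the
recurrent case. In the latter case the equation at $x=0$ is the condition
$\sum\pi(x)\varphi(x)=0$.

Let $F$ solve $DF=g$, and put $j(y):=s(y)\pi[0,y]-\nabla F(y)$. For $y$
beyond the support of $\varphi$, \eqref{piK} gives
$$
\frac{j(y)}{s(y)}=\sum_{x\le y}\pi(x)Kg(x)-\sum_{z\le y}\pi K(z)g(z)
=\Bigl(\sum_{x\le y<z}-\sum_{z\le y<x}\Bigr)\pi(x)K(x,z)g(z).
$$
In the last two sums $\pi(x)\le Ce^{CV(x,z)}/s(y)$, and at most $|k|$ pairs
have $z-x=k$. As $K$ is localised, $j$ is bounded.

Take $y_0$ large and let $y_{i+1}=y_i+\lceil1/v(y_i)\rceil$. Put $\eta=0$ on
$[0,y_0]$ and $\eta(y)=c_i\min\{y-y_i,y_{i+1}-y\}$ on $[y_i,y_{i+1}]$, where
$c_i$ is determined by
\begin{equation}\label{block}
\sum_{y_i<y\le y_{i+1}}\bigl(j(y-1)-e(y)\bigr)=0.
\end{equation}
Then $|c_i|\le Cv(y_i)$ and $\|\eta\|\le C$, with $C$ independent of $y_0$.
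Hence $|\widehat s/s-1|\le Cv(y_i)$ on $[y_i,y_{i+1})$. This tends to zero,
and is at most $1/2$ if $y_0$ is large.

Let $\widehat F$ solve $A\widehat F=1$, that is,
$\nabla\widehat F(y)=\widehat s(y)\pi[0,y]$. Put
$\chi:=\Gamma\widehat F-F+\psi$. Then
$L\chi=\widehat K1-(1+\varphi)+\varphi$, which is~\eqref{clock}.
By~\eqref{gradGamma}, $\nabla(\Gamma\widehat F-F)(y-1)=j(y-1)-e(y)$.
These increments are bounded and have zero block sums by~\eqref{block},
which gives both bounds on $\chi$.
\end{proof}

Fix this $\eta$. Let $Y$ be the process with generator $A$, and put
$Q_t=e^{tA}$. Its rates are $1/(\pi(x)\widehat s(x))$ and
$1/(\pi(x)\widehat s(x-1))$, and both are asymptotic to $1/\rho(x)$.
All assertions of Theorem~\ref{thm:main} other than convergence in total
variation now follow from Theorem~\ref{thm:renewal}, Section~\ref{sec:bd}
and $\widehat s\sim s$.

We need two more properties of this construction.

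\begin{lemma}\label{l:grad}
For bounded $g$,
\begin{gather}
|g(z)-g(y)|+|\Gamma g(z)-g(y)|\le
C\bigl(|\nabla g(y)|+\|Ag\|\bigr)\bigl(1+(z-y)^2\bigr)e^{CV(y,z)},\label{up}\\
|\Gamma g(z)-\Gamma g(y)|\ge c|\nabla g(y)|-C\|Ag\|
\quad\mbox{if }1\le|z-y|\le J.\label{low}
\end{gather}
If $\|g_n\|\le1$ and $\|Ag_n\|\to0$, then $\|\Gamma g_n-g_n\|\to0$.
\end{lemma}

\begin{proof}
Summing $\pi Ag$ between $y$ and $z$ gives
$$
\Bigl|\frac{\nabla g(z)}{\widehat s(z)}-\frac{\nabla g(y)}{\widehat s(y)}\Bigr|
\le\frac{C\|Ag\|\,|z-y|\,e^{CV(y,z)}}{s(y)}.
$$
This implies~\eqref{up} and, together with~\eqref{gradGamma}, \eqref{low}.
For fixed $k$ and all $y$ above a level depending only on $k$, it also gives
$|g(y+k)-g(y)|\ge k|\nabla g(y)|/2-C_k\|Ag\|$. Below that level, use
$|\nabla g(y)|\le\widehat s(y)\pi[0,y]\|Ag\|$. Thus
$\limsup\|\nabla g_n\|\le4/k$ for every $k$.
\end{proof}

\begin{lemma}\label{l:almost}
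If $\nu_n$ are probability measures on $\Z^+$ and $\|\nu_nL\|_1\to0$, then
$\|\nu_n\widehat K-\nu_n\|_1\to0$.
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that $\nu_n$ converges pointwise. The limit
is finite and subinvariant, hence invariant. So it is a multiple of $\pi$,
possibly zero, and it is fixed by $\widehat K$. Subtracting it, we may assume
that $\nu_n$ is signed, $\|\nu_n\|_1\le2$, and $\nu_n\to0$ pointwise. Then
\begin{equation}\label{rows}
\|\nu_nM\|_1\to0\quad\mbox{if }\|M\|<\infty\mbox{ and }
\sum_z|M(x,z)|\to0\mbox{ as }x\to\infty.
\end{equation}
Extend all measures by zero to $\Z$, and put $h_n=\nu_nK_0$.
By~\eqref{rows} with $M=L-L_0$, we have $\|\Delta h_n\|_1=\|\nu_nL_0\|_1\to0$.
Since $\|\nabla h\|_1\le2\|h\|_1/k+k\|\Delta h\|_1$ for all $k\ge1$, it
follows that $\|\nabla h_n\|_1\to0$. Now
$$
\nu_n(z)-h_n(z)\rho(z)=\sum_y(h_n(y)-h_n(z))K_0^{-1}(y,z),
$$
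and this tends to zero in $\ell^1$ because $K_0^{-1}\in\mathcal W$.

Put $h_n'=\nu_nK$. Then $\|h_n'-h_n\|_1\to0$ by~\eqref{KK0} and~\eqref{rows}.
By the definition of $B$,
$$
\nu_n\widehat K(z)=h_n'(z)\rho(z)+e(z)\nabla h_n'(z-1)+h_n'(z)\varepsilon(z),
$$
where $\varepsilon(z)\to0$. The last term tends to zero in $\ell^1$
by~\eqref{rows}, and the middle term does so as well.
\end{proof}

\section{On insensitivity to shifts in time}\label{sec:time}

\begin{lemma}\label{l:time}
Let a chain on $\Z^+$ satisfy~\eqref{irr}, have asymptotically zero drift,
and have a square integrable majorant for its jumps. Then, for every $\Lambda$,
$$
\max_{|d|\le\Lambda\sqrt n}\|P^{n+d}-P^n\|\to0\quad\mbox{as }n\to\infty.
$$
\end{lemma}

\begin{proof}
Suppose that $P^k=\varepsilon I+(1-\varepsilon)P'$ with $P'$ stochastic and
$0<\varepsilon<1$. Then $P^{ki}$ is a binomial mixture of powers of $P'$,
whence $\|P^{n+k}-P^n\|\to0$. By~\eqref{irr} this applies to $k=N$ and to
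$k=JN+1$. Therefore
\begin{equation}\label{zerotwo}
\|P^{n+1}-P^n\|\to0.
\end{equation}

It suffices to consider $d\ge0$. We use a coupling with symmetric increments,
in the manner of Ornstein~\cite{O}, applied to the clocks of two copies of
the chain. Fix $\ell$ and put $M=C_2\ell^2$. For the chain started at $y$,
let $T=\tau_{y+\ell}\wedge M$ and $Z=X_T$. Let $T'$ be a conditionally
independent copy of $T$ given $Z$. As $y\to\infty$, the total variation
distance between the first $M$ steps of the chain and those of the centred
chain tends to zero. So Lemma~\ref{l:hit}(iii), applied on the event
$Z=y+\ell$, gives a level $y(\ell)$ such that
$$
\E(T-T')^2\ge cM^2\quad\mbox{for }y>y(\ell),
$$
with $c$ independent of $\ell$.

Iterate this step from $Z_0=x$. We obtain positions $Z_i$ and two clocks
$t_i$ and $t_i'$, the partial sums of the $T$'s and of the $T'$'s.
Let $\|f\|\le1$ and $m=\lfloor n/2M\rfloor$. The sequences
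$$
P^{n+d-t_i}f(Z_i),\qquad P^{n-t_i'}f(Z_i),\qquad D_i:=d-t_i+t_i',
\qquad i\le m,
$$
are martingales, and $|D_{i+1}-D_i|\le M$. Let $\iota$ be the first $i$ with
$D_i\le M$. In the positive recurrent case, stop also when $Z_i\le y(\ell)$.
If $\iota\le m$, the first two martingales differ by $o(1)$ at time $\iota$.
This follows from~\eqref{zerotwo} or from convergence to equilibrium, since
both exponents are at least $n/2$. Hence, uniformly in $x$, $f$ and $d$,
$$
|P^{n+d}f(x)-P^nf(x)|\le o(1)+2\P\{\iota>m\}.
$$

If the chain is not positive recurrent, the mean number of $i<m$ with
$Z_i\le y(\ell)$ is at most $\sum_{y\le y(\ell)}\sum_{k\le n}P^k(y,y)=o(n)$.
So in all cases, outside an event of probability $o(1)$, the inequality
$\iota>m$ forces the predictable variation $\langle D\rangle_{\iota\wedge m}$
to be at least $q:=cM^2m/2$. We claim that this has probability at most
$3d/\sqrt q$. We may assume $d\vee M\le\sqrt q$. Stop $D$ also when it
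reaches $[\sqrt q,\infty)$, which has probability at most $d/\sqrt q$.
The stopped martingale lies in $[0,2\sqrt q]$, so its predictable variation
has mean at most $2d\sqrt q$. Markov's inequality proves the claim.

Thus $\P\{\iota>m\}\le C\Lambda/\sqrt M+o(1)$. Let $n\to\infty$ and then
$\ell\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to show that $\|P^n-Q_n\|\to0$. Fix $\Lambda\ge1$ and put
$w=\Lambda\sqrt n$. Let $\|f\|\le1$ and $X_0=x$. Constants below do not
depend on $n$, $\Lambda$, $x$, $f$ or the index $j$. Terms $o(1)$ refer to
$n\to\infty$ and are uniform in $x$ and $f$.

Let $\Psi$ be the density of $1+\sum_{i\ge1}2^{-i}\upsilon_i$, where the
$\upsilon_i$ are independent and uniform on $[0,1]$. It is smooth and
supported in $[1,2]$. Differentiating each of the first $j$ convolution
factors once gives $\int|\Psi^{(j)}|\le M_j:=\prod_{i=1}^j2^{i+1}$.
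For $t\in\R$ define
$$
u(t,\cdot):=\int\Psi(r)Q_{(t+wr)^+}f\,dr,\qquad\bar f:=u(0,\cdot),\qquad
u_j:=\frac{w^j}{M_j}\partial_t^ju,\quad j\ge0.
$$
With $\lambda_j:=2^{j+2}/w$, we have
$$
|u_j|\le1,\qquad\partial_tu_j=\lambda_ju_{j+1},\qquad
\partial_tu_j=Au_j\ \mbox{ for }t\ge-w.
$$
In the first three steps we prove that
\begin{equation}\label{smoothed}
|P^n\bar f(x)-Q_n\bar f(x)|\le C/\Lambda+o(1).
\end{equation}

\underline{Step 1: the error in the clock.} For every stopping time
$\sigma\le n$,
\begin{equation}\label{lag}
\E(\chi(X_\sigma)-\chi(x))^2\le Cn.
\end{equation}
To see this, let $x_*$ be the first point with $v(x_*)\le n^{-1/2}$.
By~\eqref{drift} and Lemma~\ref{l:clock}, $|\chi|\le C\sqrt n$ on $[0,x_*]$.
Hence
$$
(\chi(y)-\chi(x))^2\le Ch(y),\quad\mbox{where }\
h(y):=n+(y\vee x_*-x\vee x_*)^2.
$$
For $y<x_*$ we have $Lh(y)\le m_2(y)$. For $y\ge x_*$, the inequality
$|z\vee x_*-x\vee x_*|\le|z-x\vee x_*|$ gives
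$Lh(y)\le2\sqrt{h(y)/n}+m_2(y)$. So $Lh\le Ch/n$, and $(1+C/n)^{-k}h(X_k)$
is a supermartingale. This proves~\eqref{lag}.

\underline{Step 2: one step of the chain.} Put
\begin{gather*}
t_k:=n-k-\chi(X_k)+\chi(x),\qquad
\sigma:=n\wedge\min\{k:|\chi(X_k)-\chi(x)|>w\},\\
Z_k^j:=\Gamma u_j(t_k,X_k),\qquad d_k^j:=|\nabla u_j(t_k,X_k)|,
\end{gather*}
where $\Gamma$ and $\nabla$ act on the space variable. Then $|Z_k^j|\le C$.
Write $\E^k$ for expectation given $X_0,\ldots,X_k$. We claim that, for
$k<\sigma$,
\begin{align}
|\E^k(Z_{k+1}^j-Z_k^j)|&\le C(\lambda_jd_k^{j+1}+\lambda_j^2),\label{mean}\\
\E^k(Z_{k+1}^j-Z_k^j)^2&\ge c(d_k^j)^2-C\lambda_j^2.\label{var}
\end{align}
Let $y=X_k$, $z=X_{k+1}$ and $g=\lambda_ju_{j+1}(t_k,\cdot)$. Since
$t_k\ge-w$, we have $g=Au_j(t_k,\cdot)$ and $\|Ag\|\le2\lambda_j^2$.
The time step $\zeta:=t_k-t_{k+1}=1+\chi(z)-\chi(y)$ satisfies
$|\zeta|\le1+C|z-y|$. Taylor's formula in time gives
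$$
Z_{k+1}^j-Z_k^j=\Gamma u_j(t_k,z)-\Gamma u_j(t_k,y)-\zeta\,\Gamma g(z)
+O(\lambda_j^2\zeta^2).
$$
By~\eqref{clock}, $\E^k\zeta=\widehat K1(y)$. So, by~\eqref{inter}, the
conditional mean of this increment is
$$
\sum_{y'}\widehat K(y,y')(g(y')-g(y))
-\E^k\bigl[\zeta(\Gamma g(z)-g(y))\bigr]+O(\lambda_j^2).
$$
Now~\eqref{mean} follows from~\eqref{up}, (T$_4$) and the localisation of
$\widehat K$. The event $1\le|z-y|\le J$ has conditional probability at least
$\varepsilon_0/2N$. On it, the change of time alters $\Gamma u_j$ by
$O(\lambda_j)$, so~\eqref{low} gives
$|Z_{k+1}^j-Z_k^j|\ge cd_k^j-C\lambda_j$. This proves~\eqref{var}.

\underline{Step 3: summation of the errors.} Put
$$
\mathcal E_j:=\E\sum_{k<\sigma}(d_k^j)^2\le4n,\qquad
\mathcal D_j:=\E\sum_{k<\sigma}|\E^k(Z_{k+1}^j-Z_k^j)|.
$$
By~\eqref{mean} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Dj}
\mathcal D_j\le C\bigl(2^j\Lambda^{-1}\sqrt{\mathcal E_{j+1}}
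+4^j\Lambda^{-2}\bigr).
\end{equation}
Summing the increments of the bounded sequence $(Z_k^j)^2$ shows that
$\E\sum_{k<\sigma}(Z_{k+1}^j-Z_k^j)^2\le C(1+\mathcal D_j)$.
With~\eqref{var} and~\eqref{Dj}, this yields
$$
\mathcal E_j\le C\bigl(4^j+2^j\sqrt{\mathcal E_{j+1}}\bigr)
\quad\mbox{for all }j\ge0.
$$
Hence the finite number $\mathcal E:=\sup_j4^{-j}\mathcal E_j$ satisfies
$\mathcal E\le C(1+\sqrt{\mathcal E})$, and so $\mathcal E\le C$.
By~\eqref{Dj},
$$
|\E Z_\sigma^0-Z_0^0|\le\mathcal D_0\le C/\Lambda.
$$
By the last assertion of Lemma~\ref{l:grad}, $Z_0^0=Q_n\bar f(x)+o(1)$ and
$Z_n^0=\bar f(X_n)+o(1)+O(|t_n|/w)$. By~\eqref{lag},
$\P\{\sigma<n\}\le C/\Lambda^2$ and $\E\{|t_n|;\sigma=n\}\le C\sqrt n$.
This proves~\eqref{smoothed}.

\underline{Step 4: removal of the smoothing.} For a large constant $q$, the
chain $\widetilde P=I+A/q$ satisfies the conditions of Lemma~\ref{l:time}.
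The matrix $Q_t$ is the mixture of its powers with Poisson weights of mean
$qt$. Therefore $\|Q_t-\widetilde P^{\lfloor qn\rfloor}\|\to0$ uniformly for
$t\in[n,n+2w]$, and $Q_n\bar f(x)-Q_nf(x)=o(1)$.

For the chain $X$, write $\bar f-f=AG$, where
$$
G:=\int\Psi(r)\int_0^{wr}Q_tf\,dt\,dr,\qquad\|G\|\le2w,\quad\|AG\|\le2.
$$
Let $\nu$ be the average of $P^{n+i}(x,\cdot)$ over
$0\le i<\lceil\Lambda w\rceil$. Then $\|\nu L\|_1\le2/(\Lambda w)$.
Lemma~\ref{l:time} gives $\|\nu-P^n(x,\cdot)\|_1=o(1)$, and
Lemma~\ref{l:almost} gives $\|\nu\widehat K-\nu\|_1=o(1)$.
So, by~\eqref{inter},
$$
|P^n(\bar f-f)(x)|=|\nu\widehat KAG|+o(1)=|\nu L\Gamma G|+o(1)
\le C/\Lambda+o(1).
$$
Together with~\eqref{smoothed}, these estimates give
$\limsup_n\|P^n-Q_n\|\le C/\Lambda$. Since $\Lambda$ is arbitrary, the proof
is complete.\qed

\section{Proofs of the corollaries and of Example \ref{ex}}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
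Since $r$ is slow, $K_0r(x)=r(x)(m_2(x)/2+o(1))=m_1(x)+o(r(x))$.
By~\eqref{sum} with $g=r$ and Theorem~\ref{thm:renewal}(iv),
$$
\log\frac{s(x)}{s(y)}=(1+o(1))\sum_{x<z\le y}r(z)+o(1)
\quad\mbox{as }x\to\infty,\mbox{ uniformly in }y\ge x.
$$
For $a>\gamma$, put $e_a(y)=\exp\{-a\sum_{z\le y}r(z)\}$. Then
$$
\frac{e_a(y)}{r(y)}-\frac{e_a(y+1)}{r(y+1)}=(a-\gamma+o(1))e_a(y).
$$
As $\sum r(y)=\infty$, this shows that $e_a/r\to0$ and
$\sum_{y\ge x}e_a(y)\sim e_a(x)/((a-\gamma)r(x))$. Letting $a\to1$ from both
sides, we obtain $U(x)/s(x)\sim1/((1-\gamma)r(x))$. Now apply
Theorem~\ref{thm:renewal}(iii).

For $P'$ we follow the coupling argument of~\cite[Section~3]{DKW}. Let $H'$
be its Green function. The two chains started at $x$ can be coupled so that
they ever separate with probability at most
$\sum_{y,z}H(x,y)|P'(y,z)-P(y,z)|$. We have $H(x,y)\le H(y,y)\le C/r(y)$,
and $H(x,y)\to0$ as $x\to\infty$ by~\eqref{Hup}. So, given
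$\varepsilon<1/2$, this probability is at most $\varepsilon$ for all $x$
above some level $x_\varepsilon$.

For $y>x_\varepsilon$, the number $h:=\sum_{k\le n}(P')^k(y,y)$ satisfies
$h\le H(y,y)+\varepsilon h$. Hence $H'(\cdot,y)\le2H(y,y)$, and
$$
|H'(x,y)-H(x,y)|\le C\varepsilon/r(y)\quad\mbox{for }x,y>x_\varepsilon.
$$
For an arbitrary initial state, apply the strong Markov property at the first
passage above $x_\varepsilon$, use dominated convergence, and let
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rho}]
The first claim follows from~\eqref{vanish} and
$\rho^*-\rho=(\rho^*K_0-1)K_0^{-1}$. The column sums of $K_0$ are bounded
away from zero, so if they converge we may take $\rho^*$ constant.
Conversely, if $\rho(z)\to\rho_\infty$, then
$1=\rho_\infty\sum_xK_0(x,z)+o(1)$ by~\eqref{vanish}. If
$\xi(x)\Rightarrow\xi$, the column sums tend to $\E\xi^2/2$ by dominated
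convergence.
\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
Up to $o(1)$, the non-zero entries in row $x$ of $K_0$ are $K_0(x,x)=1/2$ for
$F_1$, and $K_0(x,x)=3/8$, $K_0(x,x\pm1)=1/16$ for $F_2$. If the laws
alternate, Corollary~\ref{cor:rho} shows that $\rho\to8/3$ along the sites
with $F_2$ and $\rho\to4/3$ along the others. If $F_2$ is used everywhere,
then $\rho\to2$. In the three cases $R(x)/\log x$ tends to $4/3$, $-4/3$ and
$0$ respectively, and Theorem~\ref{thm:explicit} applies.
\end{proof}

\end{document}
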